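\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\sib}{\bar\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\emp}{\emptyset}
\newcommand{\sbe}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\qmq}[1]{\quad\mbox{#1}\quad}

\title{Wilf equivalence in generalized factor order\\ is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

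\begin{document}
\maketitle

\begin{abstract}
Let $\bbP$ be the positive integers. In generalized factor order on $\bbP^*$,
one has $u\le w$ when some factor of $w$ dominates $u$ letter by letter. Two
words are Wilf equivalent if the compositions lying above them have the same
generating function by length and sum. Kitaev, Liese, Remmel, and Sagan showed
that this generating function is rational and began the classification of words
up to Wilf equivalence.

We determine the complexity of the classification problem. Deciding whether two
words are Wilf equivalent is PSPACE-complete, even if their letters are at most
$18$ and they differ by only eight adjacent transpositions. So there is no
efficient criterion for Wilf equivalence unless $\mathrm{P}=\mathrm{PSPACE}$.

The same construction gives two unconditional results. The number of terms
which must be compared to settle the equivalence of words of length $n$ is
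$2^{\Theta(n)}$ in the worst case, and so is the degree of the generating
function. And no algorithm decides whether a one-parameter family of proposed
Wilf equivalences holds for every value of the parameter.
\end{abstract}

\section{Introduction and definitions}

Write $\bbP$ for the positive integers and $\bbP^*$ for the set of finite words
over $\bbP$, that is, compositions. A word $w=w_1\ldots w_\ell$ has
{\it length\/} $|w|=\ell$ and {\it norm\/} $\Sigma(w)=w_1+\cdots+w_\ell$. All
intervals in this paper are intervals of integers, and $[m]=\{1,\ldots,m\}$.

Let $u$ have length $n$. Call $j\in[\ell-n+1]$ an {\it embedding index\/} of $u$
in $w$ if $u_i\le w_{j+i-1}$ for every $i\in[n]$. {\it Generalized factor
order\/} is defined by putting $u\le w$ when such an index exists. Otherwise $w$
{\it avoids\/} $u$. For example, $213\le 14152$ with embedding index $2$, while
$14122$ avoids $213$. The associated generating functions are
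$$
F(u;t,x)=\sum_{w\ge u} t^{|w|}x^{\Sigma(w)}
\qmq{and}
A(u;t,x)=\sum_{w\not\ge u} t^{|w|}x^{\Sigma(w)}.
$$
Words $u$ and $v$ are {\it Wilf equivalent}, written $u\sim v$, if
$F(u;t,x)=F(v;t,x)$. Since $F(u;t,x)+A(u;t,x)$ does not depend on $u$, one may
use either series.

This equivalence was introduced by Kitaev, Liese, Remmel, and
Sagan~\cite{klrs}. They proved that $F(u;t,x)$ is rational by means of an
automaton with $2^n$ states, established several families of equivalences, and
asked for results explaining the remaining ones in their tables. The search for
a classification has guided the subject since. Langley, Liese, and
Remmel~\cite{llr} found the generating functions for several classes of words.
Pantone and Vatter~\cite{pv} brought in the cluster method. They showed that $u$
and $v$ are rearrangements of each other whenever their numbers of embedding
indices are equidistributed. Fidler, Glasscock, Miceli, Pantone, and
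Xu~\cite{fgmpx} derived many of the known equivalences from reversal and one
geometric move. For the finer relation which records the entire set of embedding
indices, Hadjiloucas, Michos, and Savvidou~\cite{hms} classified the
permutations.

There was reason to hope for a simple answer in general. In ordinary factor
order, where letters must match exactly, the generating function is read off
from the overlaps of $u$ with itself. This is due to Guibas and
Odlyzko~\cite{go}; see Heubach and Kitaev~\cite{hk} for compositions. Our main
result shows that generalized factor order is entirely different. Recall that
PSPACE is the class of decision problems solvable with a polynomial amount of
memory, and that it contains NP.

\begin{thm}
\label{main}
The problem of deciding whether $u\sim v$ for given $u,v\in\bbP^*$ is
{\rm PSPACE}-complete. It remains so when $u,v\in[18]^*$ and $v$ is obtained
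from $u$ by eight disjoint transpositions of adjacent letters.
\end{thm}

So unless $\mathrm{P}=\mathrm{PSPACE}$, Wilf classes have no canonical form or
complete invariant computable in polynomial time. And unless
$\mathrm{NP}=\mathrm{PSPACE}$, no efficiently checkable list of valid moves
connects all equivalent words by chains of polynomial size. The hard pairs are
rearrangements of each other, so none of this depends on the rearrangement
question of~\cite[Section~8.4]{klrs}.

Our other two results need no hypothesis from complexity theory. The first says
that the exponential size of the transfer matrix in~\cite{klrs} cannot be
avoided. By the {\it degree\/} of $A(u;t,x)$ we mean the larger of the
$t$-degrees of its numerator and denominator, in lowest terms over $\bbQ(x)$.

\begin{thm}
\label{exp}
There is a constant $\theta>0$ for which the following hold.
\begin{enumerate}
\item[(a)] Let $|u|=|v|=n\ge1$. Then $A(u;t,x)$ has degree at most $2^{n-1}$.
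If $A(u;t,x)$ and $A(v;t,x)$ have the same coefficient of $t^\ell$ for all
$\ell<2^n$, then $u\sim v$.
\item[(b)] For every large $n$ there are $u\not\sim v$ in $[18]^n$ whose series
have the same coefficient of $t^\ell$ for all $\ell\le 2^{\theta n}$. One of the
two series has degree at least $2^{\theta n-1}$.
\end{enumerate}
\end{thm}

Wilf equivalences usually come in infinite families, a small example being
$1^k23\sim 231^k$. Define a {\it one-parameter family\/} to be a sequence of
words
$$
u^{(k)}=w_0\,y_1^k\,w_1\,y_2^k\ldots y_s^k\,w_s\qquad(k\ge0),
$$
where $w_0,\ldots,w_s$ and $y_1,\ldots,y_s$ are fixed words and exponents denote
repetition.

\begin{thm}
\label{und}
No algorithm decides, given one-parameter families $u^{(k)}$ and $v^{(k)}$ in
$[18]^*$, whether $u^{(k)}\sim v^{(k)}$ for all $k\ge0$.
\end{thm}

The closest hardness results we know of concern other problems. Garrabrant and
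Pak~\cite{gp} simulated Turing machines by finite sets of permutation patterns,
and proved it undecidable whether the avoidance sequences of two such sets agree
modulo $2$. Ma and Li~\cite{ml} proved it NP-hard to compute the hit probability
of a spaced seed, which is a counting problem in generalized factor order on two
letters. Here we have only one pattern on each side, and we need two counts to
agree exactly.

All three theorems come from a single construction. Given a machine and its
input, we build two words which are Wilf equivalent precisely when the machine
never accepts. In the next section we write $A(u;t,x)$ as a signed sum over sets
of embedding indices. The words are built in Section~\ref{con}, and
Section~\ref{for} collects the geometric facts about them which cause terms to
cancel. In Section~\ref{cmp} we show that everything cancels in
$A(u;t,x)-A(v;t,x)$ except for terms which spell out an accepting computation.
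The theorems are deduced in Section~\ref{cpx}, and we end with comments and open
questions.

\section{Tiles and cancellation}

The {\it level sets\/} of a word $u$ are
$$
U_h=\{i\ :\ u_i>h\}\qquad(h\ge1).
$$
These are the rows, other than the bottom one, of the skyline diagram
of~\cite{fgmpx}. A {\it tile\/} of $u$ is a translate $\tau+U_h$ of a nonempty
level set, where $\tau\in\bbZ$. Different pairs $(h,\tau)$ count as different
tiles. A tile {\it misses\/} a set if the two are disjoint, and {\it meets\/} it
otherwise. For finite $S\sbe\bbZ$, let $W_u(S)$ be the number of tiles of $u$
which meet $S$, and put
$$
Z_m(u)=\sum_{S\sbe[m]}(-1)^{|S|}x^{W_u(S)}.
$$
The next lemma is the inclusion--exclusion behind the cluster method of Goulden
and Jackson~\cite{gj}, applied to minimal words as in~\cite{pv}.

\begin{lem}
\label{ie}
If $|u|=n$ and $m\ge1$, then the coefficient of $t^{m+n-1}$ in $A(u;t,x)$ is
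$$
\left(\frac{x}{1-x}\right)^{m+n-1}Z_m(u).
$$
\end{lem}

\begin{proof}
Put $\ell=m+n-1$ and fix $S\sbe[m]$. The words of length $\ell$ having every
element of $S$ as an embedding index are those which dominate a certain minimal
word. The level sets of this word are the sumsets $S+U_h-1$, so its norm is
$\ell+\sum_h|S+U_h|$. By inclusion--exclusion, the desired coefficient is
$$
\left(\frac{x}{1-x}\right)^{\ell}\sum_{S\sbe[m]}(-1)^{|S|}x^{\sum_h|S+U_h|}.
$$
Now replace $S$ by its reflection $\{m+1-s\ :\ s\in S\}$. Then $|S+U_h|$ becomes
the number of differences $s-i$ with $s\in S$ and $i\in U_h$, which is the number
of translates of $U_h$ meeting $S$.
\end{proof}

So words of the same length are Wilf equivalent if and only if they have the
same $Z_m$ for all $m$.

Given a collection of tiles, say that $S$ {\it forces\/} the integer $y$ if every
tile missing $S\sm\{y\}$ also misses $\{y\}$. To {\it toggle\/} $y$ is to add it
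to $S$ if it is absent and remove it if it is present. Toggling a forced point
changes the sign $(-1)^{|S|}$ without changing which tiles meet $S$, so the two
terms cancel. For example, the tiles of $22$ are the pairs $\{i,i+1\}$, and
$\{1,3\}$ forces $2$. Thus the terms for $\{1,3\}$ and $\{1,2,3\}$ cancel,
leaving $Z_3(22)=1-3x^2+2x^3$.

\section{Construction of the words}
\label{con}

A {\it cellular automaton\/} consists of a finite set $Q$ of at least two states,
an accepting state $q_*\in Q$, and a rule
$$
f:(Q\cup\{\bot\})\times Q\times(Q\cup\{\bot\})\to Q.
$$
The rule acts on {\it configurations\/} $c=c_1\ldots c_N\in Q^N$, $N\ge1$, by
$f(c)_j=f(c_{j-1},c_j,c_{j+1})$, where $c_0=c_{N+1}=\bot$. Let $r(c)$ be the
least $r\ge1$ such that the last entry of $f^r(c)$ is $q_*$, with $r(c)=\infty$
if there is none. Our goal in this section and the next two is the following.

\begin{thm}
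\label{sim}
Fix a cellular automaton. From $c\in Q^N$ one can construct, in polynomial time,
words $u,v\in[18]^*$ of length $C(N+1)$, where $C$ depends only on the automaton.
They differ by eight disjoint adjacent transpositions and have these properties.
\begin{enumerate}
\item[(a)] If $r(c)=\infty$, then $u\sim v$.
\item[(b)] If $r(c)<\infty$, then $u\not\sim v$, and even
$A(u;1,x)\ne A(v;1,x)$. But $A(u;t,x)$ and $A(v;t,x)$ have the same coefficient
of $t^\ell$ for all $\ell\le r(c)$.
\end{enumerate}
\end{thm}

Here is the idea. A set $S$ can record a computation in equally spaced frames,
one for each configuration. It also records a sequence of signs, called spins.
The number of tiles meeting $S$ will couple each spin to the next one exactly
when a certain local test of the computation is passed. The words $u$ and $v$
differ only in which sign of the first spin they favor. If some test fails, then
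negating all earlier spins matches the terms of $Z_m(u)$ with those of $Z_m(v)$.
This matching is obstructed only when the computation reaches $q_*$, since then
one sign of the last spin is favored too.

The difficulty is that level sets must be nested and that every translate of
each one counts. This creates many unwanted interactions. The shapes below are
chosen so that all of these cancel by forcing.

\subsection{Frames}

Let $\ka=|Q|+2\ge4$ and identify $Q$ with $\{2,\ldots,\ka-1\}$. Put
$$
a_j=\ka(N+1+j),\qquad b_j=a_j+1,\qquad R=3\ka(N+1),\qquad R^*=R+2,
$$
and
$$
\Om=\{-1,0\}\cup\{a_0,b_0\}\cup[a_1,a_{N+1})\cup\{R,R^*\}.
$$
A {\it frame\/} is a translate $y+\Om$, and we refer to its point $y+\om$ as
{\it site\/} $\om$. The pair of sites $\{a_j,b_j\}$ is {\it spin\/} $j$, and the
sites $a_j+q$ for $q\in Q$ form {\it cell\/} $j$. So a frame consists of spins
$0,\ldots,N$, cells $1,\ldots,N$, and the four sites $-1,0,R,R^*$.

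Suppose we have a set $S$ and two frames, an {\it old\/} one and a {\it new\/}
one. Let $X_\om=0$ if site $\om$ of the old frame is in $S$, and $X_\om=1$
otherwise. In particular, $X_\om=1$ for $\om\notin\Om$. Write
$X_\Ga=\prod_{\om\in\Ga}X_\om$, and define $Y_\om$ and $Y_\Ga$ in the same way for
the new frame. To spin $j$ of the old frame we attach the numbers
$$
\si=X_{a_j}-X_{b_j}\qmq{and}\sib=X_{a_j}+X_{b_j},
$$
and we call $\si$ its {\it value}. The same goes for any other frame. To
{\it flip\/} a spin is to interchange the membership in $S$ of its two sites.
This negates $\si$ and fixes $\sib$. If two spins have variables $X_a,X_b$ and
$X'_a,X'_b$, then
\begin{equation}
\label{pair}
X_aX'_a+X_bX'_b=\tfrac12(\sib\sib'+\si\si')
\qmq{and}
X_aX'_b+X_bX'_a=\tfrac12(\sib\sib'-\si\si').
\end{equation}

Cell $j$ {\it holds\/} $q\in Q$ if $a_j+q$ is its only site in $S$, and it holds
$\bot$ if it has no site in $S$. Thus cells $0$ and $N+1$, which are not part of
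the frame, always hold $\bot$. For $1\le j\le N$, define the {\it test\/} $g_j$ to
be $1$ if cells $j-1,j,j+1$ of the old frame hold some $q',q,q''$ with
$q\ne\bot$, and cell $j$ of the new frame holds $f(q',q,q'')$. Otherwise $g_j=0$.

For all $j$ and $N$, this is the same function of $4|Q|$ zero-one variables. It is
therefore given by one multilinear polynomial with integer coefficients. Repeating
terms as needed, we can write
\begin{equation}
\label{test}
g_j=\sum_{i=1}^J \ep_i\,X_{\Ga_i+\ka(j-1)}\,Y_{\Ga'_i+\ka(j-1)},
\end{equation}
where $\ep_i=\pm1$, each $\Ga_i$ lies in the union of cells $0,1,2$, each $\Ga'_i$
lies in cell $1$, and $J$ depends only on the automaton. We will use three units
of length,
$$
D=4R,\qquad K=(2J+3)D,\qquad L=1000K.
$$

\subsection{Pieces and stencils}

For $1\le h\le17$, let $e=e_h=(h+3)K$, so that $4K\le e\le20K$. The level sets
$U_h$ of $u$ and $V_h$ of $v$ will both be obtained by deleting some points from
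\begin{equation}
\label{shape}
[e-L,\ 0)\ \cup\ [e,\ 100K)\ \cup\ [e+104K,\ 200K).
\end{equation}
These three intervals are the {\it left}, {\it middle}, and {\it right pieces}.
The four intervals making up their complement in $\bbZ$ are the {\it gaps}. Note
that the left piece always begins exactly $L$ before the middle one.

A {\it stencil\/} is a pair $(O,H)$, where $O$ is either $\{0\}$ or
$$
O_N=\{0,-\ka,\ldots,-(N-1)\ka\},
$$
and $O+\{-1\}\sbe H\sbe O+\Om$. The elements of $O$ are its {\it origins\/} and
those of $H$ are its {\it holes}. The {\it pins\/} at an origin $o$ are the
$\om\in\Om$ with $o+\om\notin H$. For $\Pi\sbe\Om\sm\{-1\}$ we write $\st{\Pi}$
for the stencil $(\{0\},\Om\sm\Pi)$, which has one origin and pin set $\Pi$.

Each piece will be given a list of at most $2J+2$ stencils, the list being empty
unless we say otherwise. If the piece begins at $y$ and its $i$th stencil is
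$(O,H)$, then we delete the points $y+iD+H$. We call the points $y+iD+O$ origins
of the level set, and use the same terms for its translates. Since
$H\sbe[-R,R+2]$, all holes and origins lie among the first $K$ points of the
piece. The reason for the terminology is that a tile with an origin at $o$
intersects the frame $o+\Om$ exactly in the pins at that origin.

\medskip

{\bf Levels 1--8.} Let
$$
\Om^\circ=\Om\sm\big(\{-1,0,R^*,a_N,b_N\}\cup\{a_j+c_j\ :\ 1\le j\le N\}\big),
$$
and note that $R\in\Om^\circ$. List the subsets of $\{0,R^*\}$ as
$E_1=\emp,E_2,E_3,E_4$. Let $(\om_i,\om_i')$ be $(a_N,b_N)$ if $|E_i|$ is even
and $(b_N,a_N)$ if $|E_i|$ is odd. For $1\le i\le4$ assign stencils as follows.
$$
\begin{array}{l|c|c}
 & \mbox{in $u$} & \mbox{in $v$}\\ \hline
\mbox{level $i$, right piece}
 & \st{\Om^\circ\cup E_i\cup\{\om'_i\}} & \st{\Om^\circ\cup E_i\cup\{\om_i\}}\\
\mbox{level $4+i$, middle piece}
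 & \st{\Om^\circ\cup E_i\cup\{\om_i\}} & \st{\Om^\circ\cup E_i\cup\{\om'_i\}}\\
\mbox{level $4+i$, left piece} & \st{\emp} & \st{\emp}
\end{array}
$$
We call the stencils in the first two lines {\it switches}. Each of these eight
levels has one switch. The remaining levels are the same for $u$ and $v$.

\medskip

{\bf Levels 9--16.} These will join one frame to the next. Take a subset
$E\sbe\{0,R\}$. If $|E|$ is even, let $(\om,\om')$ be $(a_N,a_0)$ or
$(b_N,b_0)$. If $|E|$ is odd, let it be $(a_N,b_0)$ or $(b_N,a_0)$. Use one level
for each of these eight choices, giving
$$
\mbox{$\st{\{\om\}}$ to its middle piece}\qmq{and}
\mbox{$\st{E\cup\{\om',R^*\}}$ to its left piece.}
$$

\medskip

{\bf Level 17.} This will perform the tests. Its stencils come in $2J+2$ pairs.
The two members of a pair go in the left and middle pieces, at the same place in
the two lists.

Take a term $i$ of~\eqref{test}. If $\ep_i=1$, let $P$ be $\{a_0,a_1\}$ or
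$\{b_0,b_1\}$. If $\ep_i=-1$, let $P$ be $\{a_0,b_1\}$ or $\{b_0,a_1\}$. For each
of these $2J$ choices use two stencils with origin set $O_N$, whose holes are
\begin{align*}
\big(O_N+(\Om\sm\{R^*\})\big)\sm(\Ga'_i\cup P)&\quad\mbox{in the left piece,}\\
(O_N+\Om)\sm\Ga_i&\quad\mbox{in the middle piece.}
\end{align*}
At the origin $-\ka(j-1)$ their pin sets are, respectively,
\begin{equation}
\label{pins}
\{R^*\}\cup\big((\Ga'_i\cup P)+\ka(j-1)\big)
\qmq{and}
\Om\cap\big(\Ga_i+\ka(j-1)\big).
\end{equation}
The last two pairs have $\st{\{R^*,a_N\}}$ and $\st{\{R^*,b_N,a_N+q_*\}}$ in the
left piece, and both have $\st{\emp}$ in the middle piece.

\subsection{The words}

Each piece at level $h+1$ begins $K$ later than the corresponding piece at level
$h$, hence after all of its holes, and the two end at the same place. So
$U_1\supset\cdots\supset U_{17}$. Define $u$ by
$$
u_i=1+|\{h\ :\ i\in U_h\}|\qquad\mbox{for $i\in[-996K,200K)$,}
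$$
and define $v$ from the $V_h$ in the same way. Renumbering the positions to start
at $1$ does not change the tiles.

These words lie in $[18]^*$ and have length $n=1196K$, a constant multiple of
$N+1$. To pass from $u$ to $v$ one interchanges, for each $h\le 8$, the letters
$h$ and $h+1$ at the adjacent sites $a_N,b_N$ of the switch at level $h$. So only
(a) and (b) of Theorem~\ref{sim} remain to be proved.

\section{Forcing}
\label{for}

From now on, a tile means a tile of either $u$ or $v$, and forcing refers to all
of these tiles. We will use the following consequences of~\eqref{shape}. A point
outside a tile lies in a gap, or among the first $K$ points of the piece which
follows a gap. And each $U_h$ and $V_h$ contains
\begin{equation}
\label{solid}
[-979K,\ 0)\ \cup\ [21K,\ 100K)\ \cup\ [125K,\ 200K).
\end{equation}
The first lemma says that two points at distance $R$ or $R^*$ line a frame up
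with the stencils.

\begin{lem}
\label{align}
Let $d\in\{R,R^*\}$ and $y\in\bbZ$.
\begin{enumerate}
\item[(a)] If a tile $B$ misses $\{y,y+d\}$, then either $[y,y+d]$ lies in a gap
of $B$, or $y$ is an origin of $B$.
\item[(b)] If $S$ contains $y$, $y+d$, and a point of $[y-70K,y-1)$, then $S$
forces $y-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Holes of different stencils are at distance at least $D-(2R+2)>R^*$. A hole
and a gap, or two different gaps, are also more than $R^*$ apart. So we may assume
that $y$ and $y+d$ are holes of one stencil, and we work in its coordinates. Each
of its holes lies in one of the three sets
$$
O+\{-1,0\}\sbe[-\ka N,\ 0],\qquad
[2\ka,\ \ka(2N+2)),\qquad
O+\{R,R^*\}\sbe[\ka(2N+4),\ R+2].
$$
Two points in the same set or in consecutive sets differ by less than $R$. So $y$
is in the first set and $y+d$ is in the third, whence $y+d\equiv0$ or $2$ modulo
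$\ka$. If $y\equiv-1$, then $y+d\equiv\pm1$, which is impossible because
$\ka\ge4$. Thus $y\in O$.

(b) Let $B$ miss the three given points. If $y$ is an origin of $B$, then $y-1$ is
a hole by the definition of a stencil. Otherwise $y$ is in a gap. If $y-1\in B$,
then $y$ is the first point of that gap, and~\eqref{solid} gives
$[y-70K,y)\sbe B$. This is a contradiction.
\end{proof}

The second lemma is the reason for having three pieces. Put
$$
I_0=[-1104K,-999K),\qquad I_1=[-120K,-104K),\qquad I_2=[-70K,-2K),
$$
$$
I_3=[30K,97K),\qquad I_4=[103K,200K).
$$

\begin{lem}
\label{force}
Suppose $S$ meets $[z,z+K)$.
\begin{enumerate}
\item[(a)] If $S$ meets $z+I_4$, then $S$ forces $z+101K$.
\item[(b)] If $S$ meets $z+I_1$, or meets $z+I_2$, or meets both $z+I_0$ and
$z+I_3$, then $S$ forces $z-K$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $s\in S\cap[z,z+K)$ and a tile $B$ with $s\notin B$. After translating
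everything, we may assume that $B$ is in the position~\eqref{shape}.

(a) Suppose $B$ also omits a point $s'\in z+I_4$. We show that $z+101K$ is in a
gap. If $s<0$, then $s<e-999K$. Hence $s'<s+200K<0$, and so $s'<e-999K$ as well.
Therefore $z+101K\le s'-2K$ lies before the left piece. If $0\le s<100K$, then
$s<e+K$. So $z+101K\in[100K,e+102K)$, which lies between the middle and right
pieces. Finally, if $s\ge100K$, then $z+101K>200K$.

(b) Suppose $z-K\in B$. It suffices to show that $B$ contains $z+I_1$, contains
$z+I_2$, and contains one of $z+I_0$ and $z+I_3$.

Let $G$ be the gap which contains $s$, or which precedes the piece containing
$s$. Since $z-K\le s-K$, the point $z-K$ is not to the right of $G$. It is not in
$G$ either. So $G$ has a first point $g\in\{0,100K,200K\}$, and
$z-K<g\le s<z+K$. It follows that
$$
z+I_1\sbe(g-121K,\ g-103K)\qmq{and} z+I_2\sbe(g-71K,\ g-K).
$$
For all three values of $g$, both intervals lie in~\eqref{solid}. If $g=0$ or
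$100K$, then so does $z+I_3\sbe(g+29K,\ g+98K)$. And if $g=200K$, then so does
$z+I_0\sbe(-905K,-798K)$.
\end{proof}

In both lemmas the forced point lies strictly between two points of $S$. So
toggling it takes subsets of $[m]$ to subsets of $[m]$.

\section{Comparing the generating functions}
\label{cmp}

Fix $m$. We will change the tiles of $u$ into those of $v$ one position at a time.
For $p\in\bbZ$, let $\cT_p$ consist of
\begin{itemize}
\item all tiles of levels 9--17,
\item the tiles of $u$ of levels 1--8 whose switch has its origin at $p$ or
later, and
\item the tiles of $v$ of levels 1--8 whose switch has its origin before $p$.
\end{itemize}
Let $W_p(S)$ be the number of tiles in $\cT_p$ which meet $S$. On subsets of $[m]$
we have $W_p=W_u$ for all sufficiently small $p$, and $W_p=W_v$ for all
sufficiently large $p$. Hence
\begin{equation}
\label{tel}
Z_m(u)-Z_m(v)=\sum_{p\in\bbZ}\ \sum_{S\sbe[m]}\de_p(S),
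\qmq{where}
\de_p(S)=(-1)^{|S|}\big(x^{W_p(S)}-x^{W_{p+1}(S)}\big).
\end{equation}
Toggling a forced point negates $\de_p(S)$.

Now fix $p$ too. For $k\ge0$ put
$$
p_k=p-kL\qmq{and} z_k=p_k-D,
$$
and write $z=z_0$. By {\it frame $k$\/} we mean $p_k+\Om$, which is a subset of
$[z_k,z_k+K)$. Thus the frames run from right to left.

\subsection{The first frame}

Call $S\sbe[m]$ {\it primed\/} if
\begin{enumerate}
\item[(P1)] $S$ contains $p$ and $p+R^*$ and is disjoint from $p+\Om^\circ$, and
\item[(P2)] every point of $S$ in $[z-120K,z+200K)$ lies in frame $0$, in
$[z-2K,z)$, or in $[z+97K,z+103K)$.
\end{enumerate}

\begin{lem}
\label{prime}
The sum of $\de_p(S)$ over all $S\sbe[m]$ which are not primed is zero.
\end{lem}

\begin{proof}
The collections $\cT_p$ and $\cT_{p+1}$ differ only in the eight tiles whose
switch has origin $p$. These are taken from $u$ in the first and from $v$ in the
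second. Let $1\le i\le4$ and $e=e_{4+i}=e_i+4K$, so that $8K\le e\le11K$. Outside
frame $0$, the tiles of levels $4+i$ and $i$ agree, respectively, with
\begin{align}
\Big(z+\big([-1000K,-e)\cup[0,100K-e)\cup[104K,200K-e)\big)\Big)
 &\sm(p_1+\Om),\label{src}\\
z+\big([-1104K,-100K-e)\cup[-104K,-e)\cup[0,100K-e)\big)&.\label{cpn}
\end{align}
Let $\al_i=1$ if $S$ has no point of~\eqref{src} outside frame $0$, and $\al_i=0$
otherwise. Define $\be_i$ likewise from~\eqref{cpn}. Let the $X_\om$ refer to
frame $0$, and let $\si$ be the value of its spin $N$. Counting which of the eight
tiles miss $S$ gives
\begin{equation}
\label{diff}
W_{p+1}(S)-W_p(S)
=\si\,X_{\Om^\circ}\sum_{i=1}^4(-1)^{|E_i|}X_{E_i}\,(\al_i-\be_i).
\end{equation}

If $S$ does not meet $[z,z+K)$, then $\si=0$ and so $\de_p(S)=0$. Among the other
sets, those meeting $z+I_4$ cancel in pairs on toggling $z+101K$, by
Lemma~\ref{force}~(a). Among those which are left, the ones satisfying the
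hypothesis of Lemma~\ref{force}~(b) cancel in pairs on toggling $z-K$. Both
pairings are well defined, because neither toggled point lies in $[z,z+K)$ or in
any $z+I_j$.

The surviving sets meet $[z,z+K)$, are disjoint from $z+(I_1\cup I_2\cup I_4)$,
and are disjoint from at least one of $z+I_0$ and $z+I_3$. Every primed set
survives. So it is enough to show that a survivor with $\de_p(S)\ne0$ is primed.

The symmetric difference of~\eqref{src} and~\eqref{cpn} lies in
$z+(I_0\cup I_1\cup I_4)$. If $S$ were disjoint from $z+I_0$, we would have
$\al_i=\be_i$ for all $i$, and~\eqref{diff} would vanish. So $S$ meets $z+I_0$
and is disjoint from $z+I_3$. Since~\eqref{cpn} contains $z+I_0$, every $\be_i$ is
zero. The four sets~\eqref{src} differ only within $z+(I_2\cup I_3\cup I_4)$, so
the $\al_i$ are all equal. Thus~\eqref{diff} becomes
$$
\al_1\,\si\,X_{\Om^\circ}\,(1-X_0)(1-X_{R^*}).
$$
As this is nonzero, (P1) holds and $\al_1=1$. The latter implies that $S$ has no
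point in $[z-120K,z-70K)$, and none in $[z,z+30K)$ outside frame $0$. Since $S$ is
also disjoint from $z+(I_2\cup I_3\cup I_4)$, we obtain (P2).
\end{proof}

\subsection{Following the computation}

Let $S$ be primed. Denote spin $j$ of frame $k$ by $(k,j)$, and its value by
$\si_{k,j}$. We attach the following data to $S$.
\begin{itemize}
\item Frame $k$ is {\it crowded\/} if $S$ meets $[p_k-70K,\ p_k-1)$.
\item Put $\la_k=1$ if all points of $S$ in $[z_{k+1},\ p_k-70K)$ lie in frame
$k+1$, and $S$ contains sites $0$ and $R$ of that frame but not site $R^*$.
Otherwise put $\la_k=0$.
\item For $k\ge1$, let $g_{k,j}$ be the test $g_j$ with old frame $k-1$ and new
frame $k$.
\item For $k\ge1$, put $\ga_k=1$ if site $a_N+q_*$ of frame $k$ is in $S$, and
$\ga_k=0$ otherwise.
\end{itemize}

We now {\it scan\/} $S$, collecting spins as we go. Perform these steps for
$k=0,1,2,\ldots$ until told to stop.
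\begin{enumerate}
\item If frame $k$ is crowded, stop and call $S$ {\it crowded}.
\item If $k=0$, collect $(0,N)$ and go to step 5.
\item Collect $(k,0)$. Then for $j=1,\ldots,N$ in turn, stop and call $S$
{\it broken\/} if $g_{k,j}=0$, and collect $(k,j)$ otherwise.
\item If $\ga_k=1$, stop and call $S$ {\it accepting}.
\item If $\la_k=0$, stop and call $S$ {\it broken}.
\end{enumerate}
The scan stops because $S$ is finite. Each frame which it reaches has two
{\it markers\/} in $S$, namely sites $0,R^*$ for frame $0$ and sites $0,R$ for the
others. Neither primedness nor the course of the scan is affected by toggling site
$-1$ of a frame which is reached, or a site of a collected spin.

\begin{lem}
\label{crowd}
The sum of $\de_p(S)$ over all crowded $S$ is zero.
\end{lem}

\begin{proof}
If the scan stops at frame $k$, then $S$ forces $p_k-1$ by
Lemma~\ref{align}~(b). Toggling this point pairs off the crowded sets.
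\end{proof}

Now let $S$ be broken or accepting. Its {\it class\/} consists of all sets which
agree with $S$ outside the sites of the collected spins. These sites lie between
markers, so the members of the class are subsets of $[m]$. They are all primed and
have the same scan. Hence the classes partition the broken and accepting sets.

Let $\si_1,\ldots,\si_\nu$ be the values of the collected spins, in the order they
were collected. Call a function on the class {\it neutral\/} if it is unchanged by
flipping any collected spin. The next lemma is the heart of the argument.

\begin{lem}
\label{chain}
On each class there are a neutral function $W^\circ$ and integers $\eta,\ep$ such
that
\begin{align*}
W_p&=W^\circ-\tfrac12\big(\phantom{-}\eta\si_1+\si_1\si_2+\cdots
  +\si_{\nu-1}\si_\nu+\ep\si_\nu\big),\\
W_{p+1}&=W^\circ-\tfrac12\big({-\eta\si_1}+\si_1\si_2+\cdots
  +\si_{\nu-1}\si_\nu+\ep\si_\nu\big).
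\end{align*}
If the class is broken, then $\ep=0$. If it is accepting and the scan stops at
frame $k$, then $\eta=1$ and $\ep=1+\la_k\si_{k+1,0}\ge0$.
\end{lem}

\begin{proof}
Suppose the scan stops at frame $k$. None of the frames $0,\ldots,k$ is crowded.
Using (P2) for $i=0$, and $\la_{i-1}=1$ for $1\le i\le k$, we get
\begin{equation}
\label{iso}
S\cap[p_i-70K,\ z_i+200K)\ \sbe\ (p_i+\Om)\cup[z_i+97K,\ z_i+103K)
\qquad(0\le i\le k).
\end{equation}

We first find the tiles $B$ for which flipping a collected spin $(i,j)$ can change
whether $B$ meets $S$. Such a tile misses both markers of frame $i$ and contains
exactly one site of the spin. By Lemma~\ref{align}~(a), $p_i$ is an origin of $B$.
The pins there include a site of a spin, and include neither marker of frame $i$.
The only stencils having a site of a spin as a pin are
\begin{itemize}
\item the switches, which have pin $R$, so that $i=0$;
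\item those in the left pieces of levels 9--17, which have pin $R^*$, so that
$i\ge1$; and
\item those in the middle pieces of levels 9--16.
\end{itemize}
At levels 9--17, a tile has an origin of its left piece at $p_i$ if and only if it
has the corresponding origin of its middle piece at $p_{i-1}$. So $B$ belongs to
one of the three groups below. All other tiles make the same neutral contribution
to $W_p$ and $W_{p+1}$. In each group we will count the tiles which miss $S$.

One observation is needed first. Suppose a tile has an origin of its middle piece
at $p_i$, where $0\le i\le k$. That piece begins less than $K$ away from $z_i$.
Since $e\ge4K$, it follows from~\eqref{shape} that the tile ends before
$z_i+200K$, and that $[z_i+97K,z_i+103K)$ lies in one of its gaps. So
by~\eqref{iso},
\begin{equation}
\label{obs}
\mbox{from $p_i-70K$ onward, the tile can meet $S$ only in frame $i$.}
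\end{equation}

{\it Group 1: the eight tiles whose switch has origin $p$.} Use the notation from
the proof of Lemma~\ref{prime}. By (P1), only the two tiles belonging to
$E_1=\emp$ can miss $S$. The number which do is $\al_1X_{a_N}+\be_1X_{b_N}$ in
$\cT_p$ and $\al_1X_{b_N}+\be_1X_{a_N}$ in $\cT_{p+1}$. Up to a common neutral
term, these numbers are
$$
\pm\tfrac12\eta\,\si_{0,N},\qmq{where}\eta=\al_1-\be_1.
$$
Both $\al_1$ and $\be_1$ are constant on the class. This is clear if $k=0$, since
then only frame $0$ varies. If $k\ge1$, then $\la_0=1$. This gives $\al_1=1$
by~\eqref{obs}, and $\be_1=0$ since~\eqref{cpn} contains $p_1$. So $\eta=1$ in
that case.

{\it Group 2: for $0\le i\le k$, the eight tiles of levels 9--16 whose middle
piece has its origin at $p_i$.} Let $X$ and $Y$ refer to frames $i$ and $i+1$. All
eight tiles begin at $z_{i+1}$, and all contain the part of $[z_{i+1},p_i-70K)$
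outside frame $i+1$. Let $\chi=1$ if $S$ is disjoint from that part, and $\chi=0$
otherwise. By~\eqref{obs} and~\eqref{pair}, the number of these tiles missing $S$
is
$$
\tfrac12\,\chi\,Y_{R^*}\sum_{E\sbe\{0,R\}}
Y_E\big(\sib_{i,N}\,\sib_{i+1,0}+(-1)^{|E|}\si_{i,N}\,\si_{i+1,0}\big).
$$
Now $\chi\,Y_{R^*}(1-Y_0)(1-Y_R)=\la_i$. So up to a neutral term this number is
$$
\tfrac12\la_i\,\si_{i,N}\,\si_{i+1,0}.
$$

{\it Group 3: for $1\le i\le k$, the tiles of level 17 whose left piece has an
origin at $p_i$.} There is one such tile for each origin in the left piece of
$U_{17}$, and different values of $i$ give different tiles. Let $X$ and $Y$ refer
to frames $i-1$ and $i$. Each of these tiles begins after $p_i-K$.
By~\eqref{iso}, the equation $\la_{i-1}=1$, and~\eqref{obs} for frame $i-1$, it
can meet $S$ only in these two frames. So it misses $S$ exactly when its pins
there do. By~\eqref{pins}, \eqref{pair}, and~\eqref{test}, the first $2J$ pairs of
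stencils contribute a neutral term plus
$$
\tfrac12\sum_{j=1}^N g_{i,j}\,\si_{i,j-1}\,\si_{i,j}.
$$
The last two pairs contribute $Y_{a_N}+(1-\ga_i)Y_{b_N}$, which is a neutral term
plus
$$
\tfrac12\ga_i\,\si_{i,N}.
$$

Finally, add up these contributions. Terms involving no collected spin are
constant on the class, hence neutral. By the rules of the scan, the coefficient
$\la_i$ or $g_{i,j}$ joining two consecutively collected spins is $1$. Also
$\ga_i=0$ whenever $i\ge1$ and $(i,N)$ is collected, except at the end of an
accepting scan. If the class is broken, then the coefficient joining the last
collected spin to the next spin is $0$, so $\ep=0$. If it is accepting, then the
remaining terms involving $\si_\nu=\si_{k,N}$ add up to
$\frac12(1+\la_k\si_{k+1,0})\si_\nu$, and this coefficient is constant on the
class. Since $W_p$ and $W_{p+1}$ count the tiles which meet $S$, all the
contributions enter with a minus sign.
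\end{proof}

The expressions in Lemma~\ref{chain} are energies of an Ising chain with a field
at each end. They can be summed by the change of variables which is standard for
that model.

\begin{lem}
\label{sum}
Let $S^+$ be the member of a class with $\si_1=\cdots=\si_\nu=1$. Then the sum of
$\de_p(S)$ over the class is
$$
(-1)^{|S^+|}\,x^{W_p(S^+)}\,(1-x^\eta)(1-x)^{\nu-1}(1-x^\ep).
$$
In particular, the sum is zero for a broken class.
\end{lem}

\begin{proof}
Fix $\sib_1,\ldots,\sib_\nu$, which fixes both $|S|$ and $W^\circ$. If
$\sib_i\ne1$ for some $i$, then $\si_i=0$. Flipping the first $i-1$ spins is then
an involution which interchanges the values of $W_p$ and $W_{p+1}$, so these sets
contribute zero.

Otherwise $(\si_1,\ldots,\si_\nu)$ ranges over $\{\pm1\}^\nu$. Put
$\tau_i=\si_i\si_{i+1}$ for $i<\nu$, and $\tau_\nu=\si_\nu$. Then the $\tau_i$
range independently over $\pm1$, and $\si_1=\tau_1\cdots\tau_\nu$. So
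$$
x^{W_p}-x^{W_{p+1}}
=x^{W^\circ}\big(x^{-\eta/2}-x^{\eta/2}\big)\,
\tau_\nu x^{-\ep\tau_\nu/2}\prod_{i<\nu}\tau_i\,x^{-\tau_i/2}.
$$
Sum over each $\tau_i$ separately, and use
$W_p(S^+)=W^\circ-(\eta+\nu-1+\ep)/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{sim}}

By~\eqref{tel} and Lemmas~\ref{prime}, \ref{crowd}, and~\ref{sum}, only accepting
classes contribute to $Z_m(u)-Z_m(v)$.

Suppose $S$ is accepting and its scan stops at frame $k$. By (P1), cell $j$ of
frame $0$ holds $c_j$ or $\bot$, and $g_{1,j}=1$ rules out $\bot$. Every test up
to frame $k$ is passed. So by induction the cells of frame $i$ hold $f^i(c)$ for
$0\le i\le k$. Step 4 of the scan now shows that $k=r(c)$. Hence if $r(c)=\infty$,
there are no accepting sets for any $m$ and $p$. This proves (a).

Now let $r=r(c)$ be finite. Define $C_p$ to consist of the markers of frames
$0,\ldots,r$, the sites in the cells of these frames which record
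$c,f(c),\ldots,f^r(c)$, site $b_N$ of frame $0$, and sites $b_0,\ldots,b_N$ of
frames $1,\ldots,r$. The member $S^+$ of every accepting class contains $C_p$. And
if $C_p\sbe[m]$, then $C_p$ is itself the member $S^+$ of an accepting class. The
number $w=W_p(C_p)$ does not depend on $p$, since $\cT_p$ and $C_p$ are translated
together. Adding points to a set cannot decrease $W_p$, so Lemma~\ref{sum} gives
\begin{equation}
\label{div}
\mbox{$x^w$ divides $Z_m(u)-Z_m(v)$ for every $m$.}
\end{equation}

The extreme points of $C_p$ are $p-rL$ and $p+R^*$. Put $m_0=rL+R^*+1$. For
$m<m_0$ there are no accepting sets, so $Z_m(u)=Z_m(v)$. Since $m_0>r$,
Lemma~\ref{ie} gives the last statement of (b).

For $m=m_0$ we must have $p=rL+1$ and $\la_r=0$. So $\eta=\ep=1$ for every
accepting class. An accepting set now has no points outside frames $0,\ldots,r$,
and the only sites of these frames whose membership in $S^+$ has not been
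determined are the points $p_i-1$. The tile $p_i+U_{17}$ contains $p_i-1$. It also
lies in
$$
[p_i-980K,\ p_i)\cup[p_i+20K,\ p_i+200K),
$$
and therefore misses $C_p$. Thus $W_p(S^+)>w$ unless $S^+=C_p$. It follows that
the coefficient of $x^w$ in $Z_{m_0}(u)-Z_{m_0}(v)$ is $\pm1$, and so
$u\not\sim v$.

Finally, Lemma~\ref{ie} gives
$$
A(u;1,x)-A(v;1,x)
=\sum_{m\ge m_0}\left(\frac{x}{1-x}\right)^{m+n-1}\big(Z_m(u)-Z_m(v)\big).
$$
By~\eqref{div}, only the term $m=m_0$ contributes to the coefficient of
$x^{m_0+n-1+w}$. So this coefficient is $\pm1$, and (b) is proved.\qed

\section{Complexity}
\label{cpx}

We start with the upper bounds, which come from the automaton of Kitaev, Liese,
Remmel, and Sagan~\cite[Section~2]{klrs}. Let $|u|=n\ge1$. The states are the
subsets of $[n]$, the initial state is $\emp$, and the letter $a$ takes the state
$T$ to
$$
\{i+1\ :\ \mbox{$i\in T\cup\{0\}$, $i<n$, and $u_{i+1}\le a$}\}.
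$$
After a word has been read, the state consists of those $i$ for which its last $i$
letters dominate $u_1\ldots u_i$. So the word avoids $u$ exactly when its path
stays among the subsets of $[n-1]$.

Let $M(u)$ be the matrix indexed by these $2^{n-1}$ subsets whose $(T,T')$ entry
is $(1-x)\sum x^a$, summed over the letters $a$ taking $T$ to $T'$. Then the
coefficient of $t^\ell$ in $A(u;t,x)$ is
\begin{equation}
\label{tm}
(1-x)^{-\ell}\sum_T\big(M(u)^\ell\big)_{\emp,T}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{exp}~(a)]
The bound on the degree follows from~\eqref{tm} and Cramer's rule. Let $P_\ell(x)$
be $(1-x)^\ell$ times the coefficient of $t^\ell$ in $A(u;t,x)-A(v;t,x)$. This is
a fixed linear function of the $\ell$th power of $M(u)\oplus M(v)$, a matrix of
order $2^n$. By the Cayley--Hamilton theorem, if $P_\ell=0$ for all $\ell<2^n$,
then $P_\ell=0$ for all $\ell$.
\end{proof}

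\begin{lem}
\label{upper}
Wilf equivalence can be decided in polynomial space, even when the letters are
written in binary.
\end{lem}

\begin{proof}
The lowest power of $t$ in $F(u;t,x)$ is $t^{|u|}$, so we may assume
$|u|=|v|=n\ge1$. Let $\mu$ be the largest letter in either word. The letters of
$u$ cut $\bbP$ into at most $n+1$ intervals, on each of which the transitions are
constant. Such an interval contributes $x^a-x^b$ or $x^a$, with $a,b\le\mu$, to at
most one entry in each row of $M(u)$. The same holds for $v$. So $P_\ell$ is an
integer polynomial of degree at most $\ell\mu$, and the absolute values of its
coefficients sum to at most $2(2n+2)^\ell$.

Thus $u\sim v$ if and only if $P_\ell(\xi)=0$ for all integers $0\le\ell<2^n$ and
$0\le\xi\le2^n\mu$. The bounds just given produce an integer $b$, with
polynomially many binary digits, such that $|P_\ell(\xi)|<2^b$ throughout this
range. The least common multiple of $1,\ldots,2b$ is divisible by
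$\binom{2b}{b}\ge2^b$. So it is enough to test whether $P_\ell(\xi)\equiv0$ modulo
$k$ for every $k\le2b$.

Run through all triples $(\ell,\xi,k)$, reusing space. An entry of $M(u)$ at
$x=\xi$ can be computed modulo $k$ in polynomial time. An entry of a power can be
computed recursively from
$M^\ell=M^{\lfloor\ell/2\rfloor}M^{\lceil\ell/2\rceil}$. This recursion has depth
at most $n$ and stores polynomially many bits at each level.
\end{proof}

For the lower bounds we use the familiar simulation of a deterministic one-tape
Turing machine by a cellular automaton. The state of a cell records a tape symbol,
together with the state of the machine if the head is there. A head which leaves
the $N$ cells disappears. When the machine accepts it produces $q_*$, which then
spreads to the right. So $r(c)<\infty$ exactly when the machine accepts without
leaving the $N$ cells, and then $r(c)$ is at least its running time. For
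background on Turing machines and PSPACE, see~\cite{hu}.

\begin{proof}[Proof of Theorem~\ref{main}]
The problem is in PSPACE by Lemma~\ref{upper}. Fix a machine which decides a
PSPACE-complete language in polynomial space, such as the true quantified Boolean
formulas~\cite{sm}. Given an input, let $c$ be the initial configuration, padded
with enough blanks for the entire computation. Theorem~\ref{sim} constructs, in
polynomial time, words of the required form such that $u\sim v$ if and only if the
input is rejected. Since PSPACE is closed under complementation, the problem is
PSPACE-hard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exp}~(b)]
Take a machine which increments a binary counter between two end markers and
accepts on overflow. For each $N\ge3$ this gives $c\in Q^N$ with
$2^{N-2}\le r(c)<\infty$. Given a large $n$, choose $N$ maximal with
$C(N+1)\le n$ and apply Theorem~\ref{sim}. Bring both words up to length $n$ by
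prepending ones, which changes no $Z_m$. The resulting words are inequivalent, and
their series agree through $t^{2^{N-2}}$. So the first statement holds for any
positive $\theta<1/C$.

If both series have degree at most $d$, then their difference is a nonzero
rational function whose numerator has $t$-degree at most $2d$. Such a function has
a nonzero coefficient of $t^\ell$ for some $\ell\le2d$. Hence
$2d\ge2^{\theta n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{und}]
Take a Turing machine with a one-way infinite tape, and regard halting as
acceptance. Form its cellular automaton. The blank tape is represented by
configurations $c=q_0q_1^{N-1}$, and we let $u_N,v_N$ be the corresponding words
from Section~\ref{con}. If the machine never halts on the blank tape, then
$u_N\sim v_N$ for all $N$. If it halts, then $u_N\not\sim v_N$ for all large $N$.
The halting problem is undecidable. So it suffices to compute an $N_0$ and express
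$u_{N_0+k}$ and $v_{N_0+k}$ as one-parameter families.

The numbers $a_0,a_N,R,D,K$ are affine functions of $N$ whose coefficients are
multiples of $\ka$. By the construction, each level set is therefore obtained by a
fixed sequence of unions and differences from sets of the form
$$
\{i\in[\phi(N),\psi(N))\ :\ i\equiv\rho \bmod \ka\}.
$$
Here $\rho$ is constant, and $\phi,\psi$ are affine functions whose slopes are
multiples of $\ka$. Consider all these endpoints, along with the two ends of the
word. From some computable $N_0$ on, their relative order does not change.

Between two consecutive endpoints, the letter in position $i$ is a fixed function
of the residue of $i$ modulo $\ka$. For $N=N_0+k$, such a segment starts at a fixed
residue and has length $\ell_0+\ka\ell_1k$ for constants $\ell_0,\ell_1\ge0$. So it
equals $y^kw$ for fixed words $y$ and $w$ of lengths $\ka\ell_1$ and $\ell_0$.
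Concatenating the segments gives the two families.
\end{proof}

\section{Comments and open questions}

\subsection{Counting by norm alone}

Compositions are often counted without regard to their number of parts. This leads
to the relation $A(u;1,x)=A(v;1,x)$. By Theorem~\ref{sim}, it coincides with Wilf
equivalence on the pairs we have constructed. So it too is PSPACE-hard, and
Theorem~\ref{und} holds for it as well.

\subsection{Proving families of equivalences}

A false one-parameter family of equivalences can always be refuted, by testing
$k=0,1,2,\ldots$ in turn. Theorem~\ref{und} therefore implies that the true
families are not recursively enumerable. In particular, every sound and effectively
given system of rules for deriving Wilf equivalences fails to derive some true
family.

\subsection{Open questions}

(1) {\bf How many letters are needed?} We have not tried to minimize the number
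$18$ in Theorem~\ref{main}. Words over $\{1,2\}$ are the most interesting case.
They have only one level set, while our cancellation plays several against each
other.

\medskip

\noindent
(2) {\bf What is the complexity of Wilf equivalence for permutations?} In a
permutation of length at least two the top level set is a single point, so no set
forces anything. Our method says nothing about this case, and an efficient
classification may well exist.

\medskip

\noindent
(3) {\bf What is the complexity of equidistribution?} One can ask for the entire
distribution of the number of embedding indices to agree. This is called strong
Wilf equivalence in~\cite{pv}, and it is the relation for which Fidler et
al.~\cite{fgmpx} asked for a complete set of moves. It amounts to replacing the
sign $(-1)^{|S|}$ in $Z_m$ by a power of a new variable, after which toggling no
longer cancels terms. So our theorems do not apply to it.

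\end{document}
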